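\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\prf}{\par\smallskip\noindent{\sl Proof. \/}}
\newcommand{\finprf}{\unskip\null\hfill$\;\square$\vskip 0.3cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact front asymptotics for the Fisher-KPP equation\\ with nonlinear fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the position and shape of the invasion front for $u_t+(-\Delta)^su^m=f(u)$, with a KPP reaction and rapidly decaying data, for all $0<s<1$ and all $m>0$. The exponential rate of spreading is $f'(0)/p$, where $p$ is $N+2s$, $2s/(1-m)$ or $(N-2s)/m$ according to the range of $m$. This closes the gap left by Stan and V\'azquez for $m>1$ and settles the range $m\le (N-2s)/N$. Under a Dini condition on $f$ at zero, the level sets are asymptotic to spheres of radius $Ce^{f'(0)t/p}$, with an extra factor $t^{\pm1/2s}$ at the two borderline values of $m$, and the rescaled solution converges uniformly to an explicit profile. For $m<(N-2s)/N$ invasion may fail, and we prove that a sharp threshold separates it from extinction in finite time.
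\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the large time behaviour of the problem
\begin{equation}\label{KPP}
\left\{\begin{array}{ll}
u_t+L_su^m=f(u)&\text{in }\RN\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\RN .
\end{array}\right.
\end{equation}
Here $N\ge1$, $0<s<1$, $m>0$, and $L_s=(-\Delta)^s$ is the operator with kernel $c_{N,s}|x-y|^{-N-2s}$. The datum is measurable, $0\le u_0\le1$ and $u_0\not\equiv0$. We always assume that
\begin{equation}\label{f}
f\text{ is concave and Lipschitz on }[0,1],\qquad f(0)=f(1)=0,\qquad a:=f'(0)>0 .
\end{equation}
The answer changes at the two exponents
$$
m_c=\frac{(N-2s)_+}{N},\qquad m_1=\frac N{N+2s}.
$$

\noindent{\bf 1.1. Perspective. Linear and exponential fronts.} In the classical model $s=m=1$ of Fisher \cite{F} and Kolmogorov, Petrovskii and Piskunov \cite{KPP}, localized data spread with constant speed \cite{AW}. Algebraic tails destroy this picture. When the tail is already present in the datum, the level sets accelerate and are located by the equation $u_t=f(u)$; see Hamel and Roques \cite{HR}. The diffusion can also create the tail. For $s=1$ and $0<m<1$ this was studied formally by King and McCabe \cite{KM}. Rigorous results for $s=1$ and $m_c<m<1$ are due to Audrito and V\'azquez \cite{AV}.

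For linear fractional diffusion, $m=1$, the theory was built in three stages. Cabr\'e and Roquejoffre \cite{CR} found the exponential rate $a/(N+2s)$. Cabr\'e, Coulon and Roquejoffre \cite{CCR} located the level sets up to a bounded factor. Roquejoffre and Tarfulea \cite{RT} proved that this factor converges for exponentially decaying data, by means of gradient estimates based on the heat kernel.

\medskip
\noindent{\bf 1.2. Nonlinear fractional diffusion.} Problem \eqref{KPP} with $m>m_c$ was studied by Stan and V\'azquez \cite{SV}, who compared with the Barenblatt solutions of \cite{V}. Put
$$
\sigma_1=\frac{(1-m)a}{2s},\qquad \sigma_2=\frac a{N+2s},\qquad
\sigma_3=\Big(1+\frac{2s(m-1)}{N(m-1)+2s}\Big)\sigma_2 .
$$
They showed that the level sets lie at distance $e^{(\sigma+o(1))t}$, with $\sigma=\sigma_1$ if $m_c<m<m_1$ and $\sigma=\sigma_2$ if $m_1<m\le1$. For $m>1$ they placed the rate in $[\sigma_2,\sigma_3]$. The rate for $m=m_1$ is stated there without proof, and $m\le m_c$ is not treated. They asked what happens at the critical rates and in the gap, and whether the transition from $1$ to $0$ has a definite profile. We know of no later work that answers these questions for $m\ne1$.

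\medskip
\noindent{\bf 1.3. Main results.} Let $\jap x=(1+|x|^2)^{1/2}$ and $\ell(x)=1+\log\jap x$. The relevant tail is the integrable function
$$
G(x)=\jap x^{-p}\,\ell(x)^{\theta},
$$
with the exponents in the following table. The last column anticipates Theorem \ref{T2}.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{range}&p&\theta&\text{order of the front radius}\\ \hline
m>m_1&N+2s&0&e^{at/(N+2s)}\\
m=m_1&N+2s&1/(1-m)&t^{1/2s}\,e^{at/(N+2s)}\\
m_c<m<m_1&2s/(1-m)&0&e^{(1-m)at/2s}\\
m=m_c>0&N&-1/(1-m)&t^{-1/2s}\,e^{at/N}\\
0<m<m_c&(N-2s)/m&0&e^{mat/(N-2s)}
\end{array}
$$
We say that $u$ {\sl invades} if $u(\cdot,t)\to1$ locally uniformly as $t\to\infty$. The first theorem covers all reactions and data admitted in \cite{SV}.

\begin{theorem}[Exponential rate]\label{T1}
Let $m>0$ and $u_0\le CG$. If $m<m_c$, assume that $u$ invades. Then, as $t\to\infty$,
\begin{enumerate}
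\item $\sup\{u(x,t):|x|\ge e^{\sigma t}\}\to0$ for every $\sigma>a/p$;
\item $\inf\{u(x,t):|x|\le e^{\sigma t}\}\to1$ for every $\sigma<a/p$.
\end{enumerate}
\end{theorem}

The exact result needs some notation. Let $\phi_t(z)$ be the solution of $y'=f(y)$ with $y(0)=\min\{z,1\}$. The function $\omega(z)=a-f(z)/z$ is nondecreasing and tends to $0$ as $z\to0$. We will use the Dini condition
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(z)}{z}\,dz<\infty ,
\end{equation}
which holds whenever $f$ is $C^{1,\alpha}$ near zero. Under \eqref{Dini}, the formula
\begin{equation}\label{Phi}
\Phi^{-1}(y)=y\exp\int_0^y\frac{\omega(z)}{f(z)}\,dz
\end{equation}
defines an increasing bijection $\Phi:[0,\infty]\to[0,1]$ with $\phi_t(\Phi(z))=\Phi(e^{at}z)$. Finally, set
$$
\psi(q)=2^{2s}\,\frac{\Gamma(\frac{q+2s}2)\,\Gamma(\frac{N-q}2)}{\Gamma(\frac q2)\,\Gamma(\frac{N-q-2s}2)},
\qquad
k=\begin{cases}
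(1-m)\,c_{N,s}\,|\mathbb S^{N-1}|,&m=m_1,\\
-\psi(pm),&m_c<m<m_1,\\
-\frac m{1-m}\,\psi'(N-2s),&m=m_c .
\end{cases}
$$
The function $\psi$ is negative on $((N-2s)_+,N)$ and has a simple zero at $N-2s$ if $N>2s$. Hence $k>0$.

\begin{theorem}[Position and profile of the front]\label{T2}
If $m\ge m_c$, assume that $u_0=o(G)$ as $|x|\to\infty$. If $m<m_c$, assume that $u_0\le CG$ and that $u$ invades. If $m\le m_c$, assume also \eqref{Dini}. Then
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\in\RN}\big|u(x,t)-\phi_t(A\,G(x))\big|=0,
\end{equation}
where $A\in(0,\infty)$ is given by
\begin{equation}\label{A}
A=\begin{cases}
\displaystyle c_{N,s}\int_0^\infty\!\!\int_{\RN}e^{-at}u^m\,dx\,dt,&m>m_1,\\[2mm]
(k/a)^{1/(1-m)},&m_c\le m\le m_1,\\[1mm]
\displaystyle\lim_{t\to\infty}\ \limsup_{|x|\to\infty}\ e^{-at}|x|^pu(x,t),&m<m_c .
\end{cases}
\end{equation}
Whenever \eqref{Dini} holds, it follows that, uniformly in $\xi\in\RN$,
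\begin{equation}\label{front}
u(R_*(t)\xi,t)\to\Phi(|\xi|^{-p}),\qquad R_*(t)=A^{1/p}\,(at/p)^{\theta/p}\,e^{at/p}.
\end{equation}
\end{theorem}

Below $m_c$ the assumption of invasion cannot be dropped.

\begin{theorem}[Sharp threshold]\label{T3}
Let $0<m<m_c$ and $u_0\le CG$, and let $u^\lambda$ be the solution with datum $u_0(x/\lambda)$. There is $\lambda_*\in(0,\infty)$ such that $u^\lambda$ vanishes identically after a finite time if $\lambda<\lambda_*$, invades if $\lambda>\lambda_*$, and does neither if $\lambda=\lambda_*$.
\end{theorem}

\noindent{\bf Remarks.}

\noindent$\bullet$ For $m>1$ the rate is $\sigma_2$, the lower end of the interval found in \cite{SV}. The exponent $m$ affects only the constant $A$.

\noindent$\bullet$ For $f(u)=u(1-u)$ the limit in \eqref{front} is $1/(1+|\xi|^p)$.

\noindent$\bullet$ For $m_c\le m\le m_1$ the constant $A$ does not depend on the datum. Thus all compactly supported data produce asymptotically the same front, without even a shift in time.

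\noindent$\bullet$ If $m\ge m_c$ and we only assume $u_0\le CG$ in Theorem \ref{T2}, the proof gives $\phi_t(A^-G)-o(1)\le u\le\phi_t(A^+G)+o(1)$ with $0<A^-\le A^+<\infty$.

\noindent$\bullet$ Condition \eqref{Dini} cannot be removed from \eqref{front}. Indeed,
\begin{equation}\label{flow}
\log\frac{e^{at}z}{\phi_t(z)}=\int_z^{\phi_t(z)}\frac{\omega(y)}{f(y)}\,dy\qquad(0<z<1).
\end{equation}
If \eqref{Dini} fails, then $\phi_t(ce^{-at})\to0$ for every $c>0$. For $m>m_c$, \eqref{main} then gives $u(R_*(t)\xi,t)\to0$ for $\xi\ne0$.

\medskip
\noindent{\bf 1.4. Organization of the proofs.} Sections \ref{sPre} and \ref{sEst} contain the tools. The short Lemma \ref{Lup} already closes the gap for $m>1$. It uses the bound $u\le1$, which is lost when the reaction is linearized.

In Section \ref{sFront} we show that, at distance $\rho$ from the origin, the diffusion has no effect at leading order after a time $t_\rho+O(1)$. This time is of order $1$ for $m>m_c$, $\log\log\rho$ for $m=m_c$, and $\log\rho$ for $m<m_c$. It remains to find the exact size of the tail at that time. We do so with barriers for $m\ge m_c$ in Section \ref{sTail}, and with a potential estimate iterated over dyadic scales for $m<m_c$ in Section \ref{sSub}. The theorems are deduced in Section \ref{sProofs}. Two technical points are left to the Appendix.

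\section{Preliminaries}\label{sPre}

We write $w^m=|w|^{m-1}w$, since some barriers change sign. Inequalities, suprema and limits in $x$ are understood up to null sets. We extend $f$ by zero outside $[0,1]$. Then $f(z)/z$ is nonincreasing for $z>0$, and $f(z+z')\le f(z)+az'$ for $z,z'\ge0$.

\subsection{Solutions and comparison}

Given a compact time interval $I$, let $\mathcal X$ be the class of bounded $w\in C(I;L^1(\RN))$ such that the distribution $w_t+L_sw^m$ belongs to $(L^1\cap L^\infty)(\RN\times I)$. The solution $u$ of \eqref{KPP} is the mild solution considered in \cite{SV}. It belongs to $\mathcal X$ and satisfies $0\le u\le1$.

For $r>0$ let $L_{s,r}$ be the operator whose kernel is that of $L_s$ restricted to $|x-y|<r$. Thus, with $\nu=c_{N,s}|\mathbb S^{N-1}|/2s$,
$$
L_s=L_{s,r}+\nu r^{-2s}-J_r,\qquad J_rw(x)=c_{N,s}\int_{|y-x|>r}\frac{w(y)\,dy}{|x-y|^{N+2s}} .
$$
Let $w_1,w_2\in\mathcal X$, $z=w_1-w_2$ and $Z=w_1^m-w_2^m$. The following inequalities of Kato type hold in the sense of distributions (see the Appendix):
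\begin{gather}
\frac d{dt}\int_{\RN}z_+\le\int_{\{z\ge0\}}(z_t+L_sZ)_+ ,\label{K1}\\
\partial_tz_++L_{s,r}Z_+\le{\bf 1}_{\{z\ge0\}}\,(z_t+L_{s,r}Z)_+ .\label{K2}
\end{gather}
Put $\mathcal NW=W_t+L_sW^m-f(W)$. Inequality \eqref{K1} and Gronwall's lemma give the following statement, which is valid for any Lipschitz reaction.

\begin{lemma}[Comparison]\label{CP}
Let $W\in\mathcal X$. If $W\le u$ at the initial time and $\mathcal NW\le0$ on $\{W\ge u\}$, then $W\le u$. If $W\ge u$ at the initial time and $\mathcal NW\ge0$ on $\{W\le u\}$, then $W\ge u$.
\end{lemma}

\subsection{The equation without reaction}\label{sV}

Let $V$ solve $V_t+L_sV^m=0$ with an integrable datum $0\le V_0\le1$, $V_0\not\equiv0$. By \cite[Theorems 2.2 and 2.4]{PQRV}, $V$ is continuous and positive in $\RN\times(0,T_V)$. Here $T_V=\infty$ if $m\ge m_c$. If $m<m_c$, then $T_V$ is a finite extinction time, and with $q=N(1-m)/2s>1$ one has \cite{PQRV,BV}
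\begin{equation}\label{ext}
T_V\le C\|V_0\|_{L^q}^{1-m}\le C\|V_0\|_{L^1}^{2s/N}.
\end{equation}
If $V_0=u_0$, then $u\ge V$. For $m<1$, the function
\begin{equation}\label{lin}
e^{at}V(x,\tau_a(t)),\qquad\tau_a(t)=\frac{1-e^{-(1-m)at}}{(1-m)a},
\end{equation}
solves the equation with reaction $au$, and therefore lies above $u$. This change of variables is the one used in \cite{SV}.

\subsection{The fractional Laplacian of the tails}

We use two classical identities \cite{La,Li}. For $0<q<N$ and $x\neq0$ we have $L_s|x|^{-q}=\psi(q)|x|^{-q-2s}$. For $N>2s$,
\begin{equation}\label{bubble}
L_s\jap x^{2s-N}=c_0\jap x^{-N-2s},\qquad c_0>0 .
\end{equation}
The next lemma refines the decay estimates for $L_s$ in \cite{BV}. It is proved in the Appendix.

\begin{lemma}\label{Las}
Let $h\in C^2([1,\infty))$ be positive, with $y|h'(y)|+y^2|h''(y)|\le Kh(y)$. Let $F(x)=\jap x^{-q}h(\ell(x))$ and $Y=\ell(x)$. The following estimates hold as $|x|\to\infty$, uniformly in $h$ for fixed $K$.

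\noindent{\rm(a)} If $0<q<N$, then $|x|^{q+2s}L_sF=\psi(q)h(Y)-\psi'(q)h'(Y)+O(h(Y)Y^{-2})$.

\noindent{\rm(b)} If $q=N$ and $h'\ge0$, then $|x|^{N+2s}L_sF=-c_{N,s}|\mathbb S^{N-1}|\int_1^Yh+O(h(Y))$.

\noindent{\rm(c)} If $q>N$, every $F\in C^2$ with $|D^jF|\le C\jap x^{-q-j}$ for $j\le2$ satisfies $|L_sF|\le C'\jap x^{-N-2s}$.
\end{lemma}

These bounds also show that the barriers below belong to $\mathcal X$. For $M\ge0$ and $|\delta|\le1$ let
$$
G_{\delta,M}=G\,(1+M/\ell)^{\delta}.
$$
This function is asymptotic to $G$ at infinity. As $M\to\infty$ it tends, on bounded sets, to $\infty$ if $\delta>0$ and to $0$ if $\delta<0$.

\begin{lemma}\label{LG}
Let $m_c\le m\le m_1$ and $\ve>0$. There are $\delta_0,R_0>0$ such that
$$
\left|\frac{-L_sG_{\delta,M}^m}{G^{1-m}\,G^m_{\delta,M}}-k\right|\le\ve
\qquad\text{for }|x|\ge R_0,\quad|\delta|\le\delta_0,\quad M\ge0 .
$$
\end{lemma}

\prf Apply Lemma \ref{Las} with $q=pm$ and $h(y)=y^{m\theta}(1+M/y)^{m\delta}$. The constant $K$ is independent of $M$ and $\delta$, and $|yh'/h-m\theta|\le|\delta|$. Note that $G^{1-m}=\jap x^{-2s}Y^{(1-m)\theta}$.

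If $m_c<m<m_1$, the quotient is $-\psi(pm)+o(1)$. If $m=m_c$, then $q=N-2s$ and $\psi(q)=0$, so the quotient is $\psi'(q)Yh'(Y)/h(Y)+o(1)=k+O(\delta)+o(1)$.

If $m=m_1$, then $q=N$, and $h$ is increasing for small $|\delta|$. The quotient is $c_{N,s}|\mathbb S^{N-1}|(Yh(Y))^{-1}\int_1^Yh+o(1)$. For $y\le Y$, the ratio $h(y)/h(Y)$ lies between the two numbers $(y/Y)^{m\theta\pm|\delta|}$. Since $m\theta+1=1/(1-m)$, we again obtain $k+O(\delta)+o(1)$. \finprf

\section{Parabolic estimates}\label{sEst}

\subsection{A global upper bound}

\begin{lemma}\label{Lup}
Let $m>0$ and $u_0\le CG$. Then $u(x,t)\le C_1e^{at}G(x)$ for all $t\ge0$.
\end{lemma}

\prf {\sc Case $m<1$.} We have $-L_sG^m\le CG$ in $\RN$. This follows from Lemma \ref{Las}(c) if $m>m_1$, from Lemma \ref{LG} if $m_c\le m\le m_1$, and from \eqref{bubble} if $m<m_c$. Hence $\alpha(t)G$ is a supersolution if $\alpha'=a\alpha+C\alpha^m$. This equation is linear in $\alpha^{1-m}$ and gives $\alpha=O(e^{at})$. We take $\alpha(0)$ large.

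\smallskip\noindent{\sc Case $m\ge1$.} We use a dilating profile, as in \cite{CCR}. Let $F$ be smooth, with $F(\xi)=|\xi|^{-p}$ for $|\xi|\ge1/2$ and $F>1$ in $B_1$. Put $W=F(x/R(t))$, with $R(0)$ so large that $W(\cdot,0)\ge u_0$. Since $u\le1$, the set $\{W\le u\}$ is contained in $\{|x|\ge R\}$. There $W_t=p(R'/R)W$, and $|L_sW^m|\le CR^{-2s}W$ by Lemma \ref{Las}(c). So $u\le W$ if
$$
pR'/R=a+CR^{-2s}.
$$
This equation is linear in $R^{2s}$ and gives $R^p=O(e^{at})$. \finprf

\subsection{Comparison with an ordinary differential equation}

\begin{lemma}\label{Lode}
There is $C_0=C_0(N,s,m)$ with the following property. Let $b\ge0$ be Lipschitz on $I=[t_0,t_1]$, let $r>0$, and let all balls have the same centre $x_0$.

\noindent{\rm(i)} If $u(\cdot,t_0)\ge b(t_0)$ in $B_r$ and
$$
b'\le f(b)-C_0r^{-2s}b^m+J_ru^m\quad\text{in }B_r\times I,
$$
then $u\ge b$ in $B_{r/2}\times I$.

\noindent{\rm(ii)} Suppose that $b>0$ and that $u\le\beta(t):=\beta_0e^{at}$ in $B_{4r}\times I$. If $u(\cdot,t_0)\le b(t_0)$ in $B_r$ and
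$$
b'\ge f(b)+C_0r^{-2s}(b+\beta)^m+J_ru^m\quad\text{in }B_r\times I,
$$
then $u\le b$ in $B_{r/2}\times I$.
\end{lemma}

\prf Take $x_0=0$.

(i) Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $B_{1/2}$ and $\{\zeta>0\}=B_1$. The continuous function $L_{s,1}\zeta+\nu\zeta$ is nonpositive outside $B_1$ and strictly negative on $\partial B_1$. Hence $L_{s,1}\zeta+\nu\zeta\le C_0\zeta^{1/m}$ everywhere. Put $W=b\,\zeta^{1/m}(x/r)$, $z=W-u$ and $Z=W^m-u^m$. On $\{z\ge0\}$,
\begin{align*}
z_t+L_{s,r}Z&=W_t+L_{s,r}W^m+\nu r^{-2s}u^m-J_ru^m-f(u)\\
&\le\zeta^{1/m}\,(b'+C_0r^{-2s}b^m)-J_ru^m-f(u)\le f(W)-f(u).
\end{align*}
Test \eqref{K2} with $0\le\varphi\in C_c^\infty(B_{3r})$ equal to $1$ on $B_{2r}$. The function $L_{s,r}\varphi$ vanishes outside $B_{4r}\setminus B_r$, and in that annulus $Z_+=0$. Thus $\frac d{dt}\int_{B_r}z_+\le C\int_{B_r}z_+$, and $z\le0$.

(ii) Let $\chi=1-\zeta(x/r)$, and fix an integer $n\ge2$ with $nm\ge2$. Put $W=b+\beta\chi^n$ in $B_{4r}$, and extend it so that $W^m$ is smooth in $x$ and compactly supported. In $B_{4r}$, the inequality $\beta\chi^n\le W$ gives
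$$
|D^2W^m|\le Cr^{-2}W^{m-1}\beta\chi^{n-2}\le Cr^{-2}(b+\beta)^m .
$$
So $|L_{s,r}W^m|\le C_0r^{-2s}(b+\beta)^m$ in $B_r$, after enlarging $C_0$. Since $f(W)\le f(b)+a\beta\chi^n$, we get $W_t+L_{s,r}W^m\ge f(W)+J_ru^m$ in $B_r$. Now let $z=u-W$ and $Z=u^m-W^m$. Then $z<0$ in $B_{4r}\setminus B_r$, while $z_t+L_{s,r}Z\le f(u)-f(W)$ in $B_r$. The same test function gives $z\le0$. \finprf

\subsection{Monotonicity and a Harnack inequality for $m<1$}

The first lemma adapts the homogeneity estimate of B\'enilan and Crandall \cite{BC}. Put
$$
E(t)=\big(e^{(1-m)at}-1\big)^{1/(1-m)},
$$
so that $E(t)\sim e^{at}$ as $t\to\infty$.

\begin{lemma}\label{Lmon}
If $m<1$, then $u(x,t)/E(t)$ is nonincreasing in $t>0$.
\end{lemma}

\prf Let $0<t_1<t_2$ and $\lambda=\tau_a(t_1)/\tau_a(t_2)<1$. On $[0,t_1]$ define $\vartheta$ and $\mu\in(0,1)$ by
$$
\tau_a(\vartheta(t))=\tau_a(t)/\lambda,\qquad
\mu^{1-m}=\lambda e^{(1-m)a(t-\vartheta)}=1-(1-\lambda)e^{(1-m)at}.
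$$
Then $\vartheta'=\mu^{m-1}$, $\mu'=a(\mu-\mu^m)$, $\vartheta(t_1)=t_2$ and $\mu(t_1)=E(t_1)/E(t_2)$. The function $W=\mu(t)u(x,\vartheta(t))$ satisfies
$$
W_t+L_sW^m=\mu f(u)-(\mu^m-\mu)(au-f(u))\le f(W),
$$
where $u$ is evaluated at time $\vartheta$. Since $W(\cdot,0)\le u_0$, we get $W(\cdot,t_1)\le u(\cdot,t_1)$. \finprf

The second lemma is needed only for Theorem \ref{T3}.

\begin{lemma}\label{LH}
Let $m<1$ and $\ve>0$. There are $d,r_0>0$, depending only on $N,s,m,\ve$ and an upper bound for $a$, such that
$$
u(x+y,t+d)\le(1+\ve)\,u(x,t)\qquad\text{for }t\ge1,\ |y|\le r_0 .
$$
\end{lemma}

\prf By Lemma \ref{Lmon}, $u(\cdot,t')\le e^{C(t'-t)}u(\cdot,t)$ for $t'\ge t\ge1$. For small $\delta>0$ put $U(t)=\delta^{-1}\int_t^{t+\delta}u^m$. Then $e^{-C\delta}u^m(t+\delta)\le U(t)\le e^{C\delta}u^m(t)$, and
$$
\delta L_sU(t)=u(t)-u(t+\delta)+\int_t^{t+\delta}f(u).
$$
Since $u\le u^m$, we find $\delta L_sU(t)\ge-CU(t)$ and $\delta L_sU(t+\delta)\le CU(t)$. The resolvent $\mathcal R=(1+\delta^2L_s)^{-1}$ preserves order, and $U=\mathcal R(U+\delta^2L_sU)$. Therefore
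$$
\mathcal RU(t)\le(1+C\delta)U(t),\qquad U(t+\delta)\le(1+C\delta)\mathcal RU(t).
$$
Fix an integer $n>N/2s$. The kernel of $\mathcal R^n$ is
$$
\frac1{(n-1)!}\int_0^\infty\tau^{n-1}e^{-\tau}K_s(x,\delta^2\tau)\,d\tau,
$$
where $K_s$ is the fractional heat kernel. We have $K_s\le C\min\{t^{-N/2s},t|x|^{-N-2s}\}$, and $|x|^{N+2s}K_s\to c_{N,s}t$ as $|x|\to\infty$ \cite{BG}. So the kernel of $\mathcal R^n$ is continuous, positive, and asymptotic to a positive multiple of $|x|^{-N-2s}$. Its logarithm is thus uniformly continuous. For $|y|\le r_0(\delta)$, and with $C$ independent of $\delta$, we obtain
\begin{align*}
u^m(x+y,t+(n+1)\delta)&\le(1+C\delta)\,\mathcal R^nU(x+y,t)\\
&\le(1+C\delta)^2\,\mathcal R^nU(x,t)\le(1+C\delta)^3u^m(x,t).
\end{align*}
It suffices to take $\delta$ small. \finprf

\section{Evolution of level sets I. From the tail to the front}\label{sFront}

For large $\rho$ define the time $t_\rho$ by
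\begin{equation}\label{trho}
e^{(1-m)at_\rho}=\log\rho\ \ \text{if }m=m_c,\qquad e^{(1-m)at_\rho}=\rho^{p-N}\ \ \text{if }m<m_c,
\end{equation}
and put $t_\rho=0$ if $m>m_c$. We write $G(\rho)$ for the value of $G$ on $\{|x|=\rho\}$. For $m<m_1$, the quantity $e^{(1-m)at_\rho}$ is comparable to $\rho^{-2s}G(\rho)^{m-1}$. In all cases $e^{at_\rho}G(\rho)\to0$, so at time $t_\rho$ the front has not yet reached distance $\rho$. Define
$$
A^+=\limsup_{T\to\infty}\ \limsup_{\rho\to\infty}\ \sup_{\rho/2\le|x|\le2\rho}\ \frac{u(x,t_\rho+T)}{e^{a(t_\rho+T)}G(x)},
$$
and define $A^-$ in the same way with lower limits and an infimum. By Lemma \ref{Lup}, $A^+<\infty$ if $u_0\le CG$.

\begin{proposition}\label{Pfront}
Let $u_0\le CG$ and $A^->0$. If $m\le m_c$, assume \eqref{Dini}. Then, uniformly in $\RN$ as $t\to\infty$,
$$
\phi_t(A^-G)-o(1)\le u(\cdot,t)\le\phi_t(A^+G)+o(1).
$$
\end{proposition}

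\prf Fix $\ve\in(0,1/10)$. Let $|x_0|=\rho$ be large and $r=\eta\rho$, where $\eta\le1/8$ is fixed so that $|G(x)/G(\rho)-1|\le\ve/2$ in $B_r(x_0)$. By Lemma \ref{Lup}, $u\le\beta(t):=C_2e^{at}G(\rho)$ in $B_{4r}(x_0)$. The constants below may depend on $\ve$, but not on $x_0$, $t$, or the time $T$ chosen in Step III.

\smallskip\noindent I. {\sl Size of the diffusion.} Let $\bar m=m$ if $m<1$, and fix $\bar m\in(m_1,1)$ if $m\ge1$. We claim that
\begin{equation}\label{size}
r^{-2s}\beta^{\bar m}+J_ru^m\le Ce^{-(1-\bar m)a(t-t_\rho)}\beta\qquad\text{in }B_r(x_0).
\end{equation}
Since $u^m\le u^{\bar m}\le Ce^{\bar mat}G^{\bar m}$, the left-hand side is at most
$$
Ce^{\bar mat}\Big(\rho^{-2s}G(\rho)^{\bar m}+\rho^{-N-2s}\int_{|y|<\rho}G^{\bar m}\,dy\Big).
$$
The integral is $O(1)$ if $m>m_1$, is $O((\log\rho)^{\theta})$ if $m=m_1$, and is $O(\rho^NG(\rho)^m)$ if $m<m_1$. In each case the bracket is $O(e^{(1-\bar m)at_\rho}G(\rho))$. This proves \eqref{size}.

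\smallskip\noindent II. {\sl The reference solutions.} Let $y_\pm(t)=\phi_t(A^\pm G(\rho))$, and let $t_\pm$ be the time at which $y_\pm=1-\ve$. For each fixed $T\ge0$,
\begin{equation}\label{ylin}
y_\pm(t_\rho+T)\sim A^\pm e^{a(t_\rho+T)}G(\rho)\to0\qquad\text{as }\rho\to\infty .
\end{equation}
For $m>m_c$ this holds because $\omega(0+)=0$. For $m\le m_c$ it follows from \eqref{flow} and \eqref{Dini}.

Let $\gamma=(1-\bar m)a/2$ and $\delta=\gamma/(m+1)$. We have $(\log(\beta/y_\pm))'=\omega(y_\pm)\le a$. Before the time $t_\pm$, the inequality $\omega(y_\pm)>\delta$ can hold only on an interval of bounded length. Hence $\beta\le Ce^{\delta(t-t_\rho)}y_\pm$ on $[t_\rho,t_\pm]$. In particular $\beta^{m-\bar m}\le Ce^{m\delta(t-t_\rho)}$ there. Also $y_\pm\le C\beta$. Thus \eqref{size} gives
\begin{equation}\label{err}
C_0r^{-2s}(2y_\pm+\beta)^m+J_ru^m\le C_3e^{-\gamma(t-t_\rho)}y_\pm\qquad\text{in }B_r(x_0)\times[t_\rho,t_\pm].
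\end{equation}

\smallskip\noindent III. {\sl Comparison far from the origin.} By \eqref{ylin} and the definition of $A^\pm$, we can fix $T$ such that $C_3e^{-\gamma T}\le\gamma\ve$ and, for all large $\rho$,
$$
(1-\ve)y_-\le u\le(1+\ve)y_+\qquad\text{in }B_r(x_0)\text{ at time }t_\rho+T .
$$
Put
$$
b_\pm(t)=\Big(1\pm\ve\pm C_3\int_{t_\rho+T}^te^{-\gamma(\tau-t_\rho)}d\tau\Big)\,y_\pm(t).
$$
By \eqref{err} and the monotonicity of $f(z)/z$, these functions satisfy the hypotheses of Lemma \ref{Lode} on $[t_\rho+T,t_\pm]$. So in $B_{r/2}(x_0)$ we have $u\le(1+2\ve)y_+$ up to time $t_+$, and $u\ge(1-2\ve)y_-$ up to time $t_-$.

For $t\ge t_+$ we have $u\le1\le y_++\ve$. For $t\ge t_-$ we apply Lemma \ref{Lode}(i) with radius $r/2$ and the constant $b=1-3\ve$, which is admissible for large $r$. For $t\le t_\rho+T$, both $u$ and $y_\pm$ are smaller than $\ve$ when $\rho$ is large. Finally, $\phi_t(\lambda z)\le\lambda\phi_t(z)$ for $\lambda\ge1$, so replacing $G(\rho)$ by $G(x)$ costs at most $\ve$. Hence there is $\rho_0$ such that
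\begin{equation}\label{outer}
\phi_t(A^-G(x))-4\ve\le u(x,t)\le\phi_t(A^+G(x))+4\ve\qquad\text{for }|x|\ge\rho_0,\ t\ge0 .
\end{equation}

\smallskip\noindent IV. {\sl The ball $|x|\le\rho_0$.} Here $\phi_t(A^\pm G)\to1$, so we only need a lower bound for $u$. Now let $r\ge2\rho_0$ be a new radius. By \eqref{outer}, $u\ge1/2$ on $\{2r\le|x|\le3r\}$ after some time $t_0$. From then on $J_ru^m\ge c_1r^{-2s}$ in $B_r(0)$, with $c_1>0$ independent of $r$. If $r$ is large, the function $f(b)+r^{-2s}(c_1-C_0b^m)$ has a positive minimum $c_2$ on $[0,1-\ve]$. Lemma \ref{Lode}(i) with $b=\min\{c_2(t-t_0),1-\ve\}$ gives $u\ge1-\ve$ in $B_{\rho_0}(0)$ for large $t$. \finprf

\section{Evolution of level sets II. The tail for $m\ge m_c$}\label{sTail}

\begin{proposition}\label{Ptail}
Let $m\ge m_c$ and $u_0=o(G)$. If $m=m_c$, assume \eqref{Dini}. Then $A^-=A^+=A$, where $A\in(0,\infty)$ is given by \eqref{A}.
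\end{proposition}

The proof occupies the three subsections below.

\subsection{Case $m>m_1$}

Let $\mathcal M(t)=c_{N,s}\int u^m(x,t)\,dx$. Since $pm>N$, Lemma \ref{Lup} shows that $\mathcal M$ is continuous and that
$$
0<\mathcal M(t)\le C\int_{\RN}\min\{1,e^{at}|x|^{-p}\}^m\,dx=C'e^{aNt/p}.
$$
So $A=\int_0^\infty e^{-at}\mathcal M\,dt$ is finite and positive.

Fix $T>0$ and a small $\ve>0$. Let $|x_0|=\rho$ and $r=\eta\rho$ with $\eta\le1/8$. For $x\in B_r(x_0)$,
$$
\rho^pJ_ru^m(x,t)=c_{N,s}\int_{|y-x|>r}\Big(\frac{\rho}{|x-y|}\Big)^pu^m(y,t)\,dy .
$$
The first factor in the integrand is at most $\eta^{-p}$. For bounded $y$ it equals $1+O(\eta)+o(1)$ as $\rho\to\infty$. Moreover $u^m\le C_TG^m\in L^1$ for $t\le T$. Hence, for $\eta$ small and then $\rho$ large,
$$
(1-\ve)\mathcal M\le\rho^pJ_ru^m\le(1+\ve)\mathcal M\qquad\text{in }B_r(x_0)\times[0,T].
$$
Define $\alpha_\pm$ by
\begin{align*}
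\alpha_+'&=a\alpha_++(1+2\ve)\mathcal M,&\alpha_+(0)&=\ve,\\
\alpha_-'&=(a-\ve)\alpha_-+(1-2\ve)\mathcal M,&\alpha_-(0)&=0 .
\end{align*}
For large $\rho$, Lemma \ref{Lode} applies with $b=\rho^{-p}\alpha_\pm$ and $\beta=Ce^{at}\rho^{-p}$. Indeed, $u_0=o(G)$, $\min_{[0,T]}\mathcal M>0$, and the terms containing $C_0$ are $O(\rho^{-2s-pm})=o(\rho^{-p})$. Letting $\ve\to0$ we obtain
$$
\lim_{|x|\to\infty}\frac{u(x,T)}{e^{aT}G(x)}=\int_0^Te^{-at}\mathcal M(t)\,dt .
$$
Hence $A^\pm=A$.

\subsection{Case $m_c\le m\le m_1$}

Fix a small $\ve>0$, and take $\delta=\delta_0$ and $R_0$ from Lemma \ref{LG}. Since $G_{-\delta,M}\le G\le G_{\delta,M}$, for $|x|\ge R_0$ we have
$$
-L_sG^m_{\delta,M}\le(k+\ve)G_{\delta,M},\qquad -L_sG^m_{-\delta,M}\ge(k-\ve)G_{-\delta,M}.
$$

\noindent$\bullet$ Let $W=\alpha(t)G_{\delta,M}$, where $\alpha'=a\alpha+(k+\ve)\alpha^m$ and $\alpha(0)=\ve$. Then $\mathcal NW\ge0$ for $|x|\ge R_0$. For large $M$ we have $W(\cdot,0)\ge u_0$, and $W>1$ in $B_{R_0}$. By Lemma \ref{CP},
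$$
u\le W\le\Big(\ve^{1-m}+\frac{k+\ve}a\Big)^{1/(1-m)}e^{at}\,G_{\delta,M}\qquad\text{for all }t\ge0 .
$$
Since $G_{\delta,M}\sim G$ at infinity, letting $\ve\to0$ gives $A^+\le A$.

\smallskip\noindent$\bullet$ Fix $T>\ve$. On $[\ve,T]$ let $W=\alpha(t)G_{-\delta,M}$, where
$$
\alpha^{1-m}=\frac{k-\ve}{a-\ve}\Big(e^{(1-m)(a-\ve)(t-\ve)}-1\Big).
$$
Then $\alpha(\ve)=0$ and $\alpha'=(a-\ve)\alpha+(k-\ve)\alpha^m$. As $M\to\infty$, $W\to0$ uniformly in $\RN\times[\ve,T]$. So for large $M$ we have $f(W)\ge(a-\ve)W$, whence $\mathcal NW\le0$ for $|x|\ge R_0$. By the positivity recalled in Section \ref{sV}, we also have $W<u$ in $B_{R_0}\times[\ve,T]$. Thus $W\le u$, and letting $\ve\to0$ gives
\begin{equation}\label{fixed}
\liminf_{|x|\to\infty}\frac{u(x,T)}{G(x)}\ge A\,E(T)\qquad\text{for every }T>0 .
\end{equation}
For $m>m_c$ we have $t_\rho=0$, and this proves $A^-\ge A$.

\subsection{End of the proof for $m=m_c$}

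Here $p=N$ and $Nm=N-2s$. We must carry \eqref{fixed} up to the unbounded time $t_\rho+T$. Fix a small $\ve>0$ and $T>0$. If $T_0$ is large, \eqref{fixed} gives $R_0$ such that
\begin{equation}\label{start}
u(x,T_0)\ge(1-\ve)Ae^{aT_0}|x|^{-N}(\log|x|)^{\theta}\qquad\text{for }|x|\ge R_0 .
\end{equation}

\noindent I. {\sl The barrier.} Let $\rho$ be large, $\rho_1=\rho\log\rho$ and $\delta=\omega(\rho^{-N/4})$. Since $\omega$ is monotone, \eqref{Dini} implies $\delta\log\rho\to0$, and hence $\delta t_\rho\to0$. For $T_0\le t\le t_\rho+T$ put
$$
\beta(t)=(1-2\ve)A(\log\rho)^{\theta}e^{at-\delta(t-T_0)},\qquad R'/R=C_4\beta^{m-1},\qquad R(T_0)=\rho^{1/2}.
$$
The constant $C_4=C_4(N,s)$ is chosen in Step II. We have $\int_{T_0}^t\beta^{m-1}\le Ce^{-(1-m)aT_0}\log\rho$. So we can fix $T_0$ such that $R\le\rho^{3/4}$ for all large $\rho$.

With $S=(R^2+|x|^2)^{1/2}$ and $\varsigma=R/S\in(0,1]$, define
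$$
P=S^{2s-N}\big(1-\tfrac12\varsigma^s\big),\qquad \Pi=(\rho_1^2+|x|^2)^{(2s-N)/2},\qquad Z^m=P-\Pi,\qquad W=\beta Z .
$$
The leading terms of $P$ and $\Pi$ cancel at infinity, so $Z$ is integrable. We also have
\begin{equation}\label{Zup}
Z^m\le S^{2s-N},\qquad Z^m\le C|x|^{2s-N}(\rho_1/|x|)^2 .
\end{equation}

\noindent II. {\sl $W$ is a subsolution on $\{Z\ge0\}$.} Since $\beta\le Ae^{aT}$, we have $W\le Ae^{aT}\rho^{-N/2}\le\rho^{-N/4}$. Therefore $f(W)\ge(a-\delta)W=\beta'Z$, and it suffices to prove
\begin{equation}\label{Zsub}
Z_t+\beta^{m-1}L_sZ^m\le0 .
\end{equation}
A direct computation gives
$$
R\,\partial_RP=-S^{2s-N}\Big[(N-2s)\varsigma^2\big(1-\tfrac12\varsigma^s\big)+\tfrac s2\varsigma^s(1-\varsigma^2)\Big]\le-cS^{2s-N}\varsigma^s .
$$
In particular $Z_t\le0$. With $\xi=x/R$ we can write $P=R^{2s-N}(\jap\xi^{2s-N}-\frac12\jap\xi^{s-N})$. So \eqref{bubble} and Lemma \ref{Las}(a) give $|L_sP|\le CS^{-N}\varsigma^s$. Also $L_s\Pi>0$ by \eqref{bubble}.

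Choose $c_1=c_1(N,s)$ so small that $\Pi\le\frac14S^{2s-N}$ for $|x|\le c_1\rho_1$ and large $\rho$. In that region $Z^m\ge\frac14S^{2s-N}$, so
$$
Z_t=\tfrac1mZ^{1-m}P_t\le-cS^{-N}\varsigma^s\,R'/R .
$$
Thus \eqref{Zsub} holds there if $C_4$ is large.

For $|x|\ge c_1\rho_1$ we have $L_s\Pi\ge c|x|^{-N}(\rho_1/|x|)^{2s}$, and $\varsigma\to0$ uniformly as $\rho\to\infty$. The condition $Z\ge0$ implies $\varsigma^s\le C(\rho_1/|x|)^2$. Hence
$$
L_sP\le C|x|^{-N}(\varsigma^s)^s\,\varsigma^{s(1-s)}\le C|x|^{-N}(\rho_1/|x|)^{2s}\varsigma^{s(1-s)}\le L_s\Pi ,
$$
and \eqref{Zsub} holds in this region too.

\smallskip\noindent III. {\sl Comparison.} We check that $W\le u$ at time $T_0$ when $\rho$ is large. For $|x|\le R_0$ this follows from the positivity of $u$, since $W\le\rho^{-N/4}$. Fix $\eta>0$ with $(1-\ve)(1+\eta)^\theta\ge1-2\ve$. For $R_0\le|x|\le\rho^{1+\eta}$ we use \eqref{start} and the first bound in \eqref{Zup}. For $|x|\ge\rho^{1+\eta}$ we use \eqref{start} and the second bound, because $\rho_1/|x|$ is then smaller than a fixed negative power of $|x|$.

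By Lemma \ref{CP}, $W\le u$ at time $t_\rho+T$. On $\{\rho/2\le|x|\le2\rho\}$ we have $Z\sim|x|^{-N}$, because $R/\rho\to0$ and $\rho_1/\rho\to\infty$. Since $\delta t_\rho\to0$, we get $A^-\ge(1-2\ve)A$. This completes the proof of Proposition \ref{Ptail}. \finprf

\section{Evolution of level sets III. The tail for $m<m_c$}\label{sSub}

In this section $0<m<m_c$ and $u_0\le CG$. We have $pm=N-2s$ and $\kappa:=p-N>0$.

\subsection{Existence of the tail constant}

\begin{proposition}\label{Psub}
The last limit in \eqref{A} exists in $[0,\infty)$, and its value $A$ satisfies $A^-=A^+=A$.
\end{proposition}

\prf Put $Q(x,t)=|x|^pu(x,t)/E(t)$. By Lemmas \ref{Lup} and \ref{Lmon}, $Q$ is bounded for $t\ge1$ and nonincreasing in $t$.

\smallskip\noindent I. {\sl The constant at spatial infinity.} For $1\le t_1<t_2$ let
$$
U=\int_{t_1}^{t_2}e^{-at}u^m\,dt,\qquad\mathcal I=\int_{t_1}^{t_2}e^{-at}E^m\,dt .
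$$
Monotonicity and the equation give
\begin{gather}
\mathcal I\,Q^m(x,t_2)\le|x|^{N-2s}U(x)\le\mathcal I\,Q^m(x,t_1),\label{UQ}\\
L_sU=g:=e^{-at_1}u(t_1)-e^{-at_2}u(t_2)-\int_{t_1}^{t_2}e^{-at}(au-f(u))\,dt .\label{g}
\end{gather}
By Lemma \ref{Lup}, $|g|\le C(1+t_2-t_1)G$ and $U$ vanishes at infinity. By the Liouville theorem for $L_s$, $U$ is the Riesz potential $\gamma_{N,s}|x|^{2s-N}*g$. Splitting the convolution at $|y|=|x|/2$ and using $p>N$, we see that $|x|^{N-2s}U\to\gamma_{N,s}\int g$ as $|x|\to\infty$.

The function $t\mapsto\limsup_{|x|\to\infty}Q(x,t)$ decreases to a limit $A\ge0$, which is the limit in \eqref{A}. From \eqref{UQ} we obtain
\begin{equation}\label{flux}
\gamma_{N,s}\int_{\RN}g\,dx\ge A^m\mathcal I .
\end{equation}
Given $\ve>0$, at some time we have $Q\le A+\ve$ outside some ball, and this persists by monotonicity. Inside that ball $Q\le C/E(t)\to0$. Hence
\begin{equation}\label{Qup}
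\sup_xQ(x,t)\le A+o(1)\qquad\text{as }t\to\infty .
\end{equation}
In particular $A^+\le A$. It remains to prove $A^-\ge A$.

\smallskip\noindent II. {\sl Convergence in the mean.} Introduce the deficit $D=(A^m-Q^m)_+$, which is bounded and nondecreasing in $t$. For $T\in\RR$ put
$$
\overline D(\rho,t)=\rho^{-N}\int_{\rho/2<|x|<\rho}D(x,t)\,dx,\qquad D_\infty(T)=\limsup_{\rho\to\infty}\overline D(\rho,t_\rho+T).
$$
We will show that $D_\infty\equiv0$.

Let $H$ be the convolution of the $s$-superharmonic function $\min\{1,|x/2|^{2s-N}\}$ with a mollifier supported in $B_1$. Then $0\le H\le1$, $H=1$ on $B_1$, and $0\le L_sH\le C\jap x^{-N-2s}$. Since $H$ attains its maximum at every point of $\overline{B_1}$, we have $L_sH\ge c>0$ there. The function $H_\rho=H(\cdot/\rho)$ is the Riesz potential of $L_sH_\rho$, so
$$
\gamma_{N,s}\int|x|^{2s-N}L_sH_\rho=1,\qquad\int U\,L_sH_\rho=\int g\,H_\rho .
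$$
Combining these identities with \eqref{flux}, \eqref{g} and $f(u)\le au$, we find
\begin{equation}\label{key}
\int\big(A^m\mathcal I\,|x|^{2s-N}-U\big)L_sH_\rho\le\int\big(e^{-at_1}u(t_1)-e^{-at_2}u(t_2)\big)(1-H_\rho).
\end{equation}

By \eqref{trho}, the number $d=\frac12(t_{2\rho}-t_\rho)>0$ does not depend on $\rho$. Fix $T$, take $t_1=t_\rho+T$ and $t_2=t_1+d$, and let $\rho\to\infty$. The constants $c,C$ below are independent of $T$. We have $\mathcal I\ge c\rho^{-\kappa}e^{-(1-m)aT}$. By \eqref{UQ} and \eqref{Qup}, the left-hand side of \eqref{key} is at least
$$
\mathcal I\,\big(c\overline D(\rho,t_1)-o(1)\big).
$$
On the other hand, \eqref{Qup} and $E(t)\sim e^{at}$ give
$$
e^{-at_1}u(t_1)-e^{-at_2}u(t_2)\le|x|^{-p}\big(A-Q(t_2)+o(1)\big)\le|x|^{-p}\big(CD(t_2)+o(1)\big).
$$
Since $1-H_\rho$ vanishes in $B_\rho$, the right-hand side of \eqref{key} is at most
$$
\rho^{-\kappa}\Big(C\sum_{j\ge1}2^{-j\kappa}\,\overline D(2^j\rho,t_2)+o(1)\Big).
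$$
For every $j\ge1$ we have $t_2\le t_{2^j\rho}+T-d$. By the monotonicity of $D$ we conclude that
$$
D_\infty(T)\le Ce^{(1-m)aT}D_\infty(T-d)\qquad\text{for all }T\in\RR .
$$
After $n$ iterations,
$$
D_\infty(T)\le C^n\exp\Big((1-m)a\big(nT-\tfrac12n(n-1)d\big)\Big)\sup D_\infty .
$$
The right-hand side tends to $0$ as $n\to\infty$, so $D_\infty\equiv0$. A dyadic change of $\rho$ amounts to a shift of $T$. Together with \eqref{Qup}, this gives for every $T$
\begin{equation}\label{mean}
Q(\rho\,\cdot\,,t_\rho+T)\to A\quad\text{in }L^1_{\rm loc}(\RN\setminus\{0\})\quad\text{as }\rho\to\infty .
\end{equation}

\smallskip\noindent III. {\sl Uniform convergence.} With the same $t_1,t_2$, let $U_\rho(\xi)=\rho^{N-2s}U(\rho\xi)/\mathcal I$. Then
$$
0\le U_\rho\le C|\xi|^{2s-N},\qquad|L_sU_\rho|=\rho^N|g(\rho\xi)|/\mathcal I\le C_T|\xi|^{-p}.
$$
The interior estimate for $L_s$ \cite[Section 2]{RS} reads
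$$
\|w\|_{C^s(B_{1/2})}\le C\Big(\|w\|_{L^\infty(B_2)}+\|L_sw\|_{L^\infty(B_2)}+\int_{\RN}|w|\jap x^{-N-2s}dx\Big).
$$
It shows that the $U_\rho$ are locally equicontinuous in $\RN\setminus\{0\}$. By \eqref{UQ} and \eqref{mean}, they converge locally uniformly there to $A^m|\xi|^{2s-N}$. Since $Q^m(\rho\xi,t_\rho+T)\ge|\xi|^{N-2s}U_\rho(\xi)$, we obtain $A^-\ge A$. \finprf

\subsection{A criterion for invasion}

\begin{proposition}\label{Pinv}
For every $\ve\in(0,1/2]$ there is $r_\ve$, depending only on $\ve,N,s,m$ and $f$, with the following property. If $u\ge\ve$ on some ball of radius $r_\ve$ at some time, then $u$ invades. If in addition \eqref{Dini} holds, then $A>0$.
\end{proposition}

\prf The reaction $\min\{f(z),az/2\}$ satisfies \eqref{f} and \eqref{Dini}. By comparison, starting at the given time, it suffices to treat the case in which \eqref{Dini} holds. In that case we only have to prove $A>0$, since invasion then follows from Propositions \ref{Psub} and \ref{Pfront}. We may centre the ball at the origin.

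Fix $0<q<\min\{\kappa,2s\}$, and let $P_0=\jap\xi^{2s-N}$ and $P_1=\jap\xi^{2s-N-q}$. Since $\psi(N-2s+q)<0$, \eqref{bubble} and Lemma \ref{Las}(a) give $K\ge1$ such that, for $|\eta|\le1$ and $0<\delta\le1$,
\begin{equation}\label{P01}
L_s(\eta P_0+\delta P_1)\le-c\,\delta\jap\xi^{-N-q}\qquad\text{for }|\xi|\ge K\delta^{-1/(2s-q)} .
\end{equation}
Let $b_0=2^{-1/m}/4$, and let $R_0\ge1$ be the constant chosen in Step II. Take $r=r_\ve\ge2KR_0$ so large that $f(b)>C_0r^{-2s}b^m$ on $[\ve,1/2]$. By Lemma \ref{Lode}(i), $u\ge1/2$ in $B_{KR_0}$ for all large times.

\smallskip\noindent I. {\sl Creation of the tail.} Starting at such a time, let
$$
W^m=b_0^m\,(\eta(t)P_0+P_1)(\xi),\qquad\xi=x/R_0,
$$
where $\eta$ increases linearly from $-1$ to $1$. Initially $W\le0$. Since $W\le1/4$, the set $\{W\ge u\}$ is contained in $\{|\xi|\ge K\}$. There $W_t\le C\eta'\jap\xi^{-p}$, and $p>N+q$. By \eqref{P01}, $\mathcal NW\le0$ on that set if $\eta'$ is small. Thus at some time $t_1$,
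$$
u^m(x,t_1)\ge b_0^m\,(P_0+P_1)(x/R_0).
$$

\smallskip\noindent II. {\sl Growth of the tail.} For $t\ge t_1$ and an increasing $R(t)$ with $R(t_1)=R_0$, let
$$
W^m=b^m\,(P_0+\delta P_1)(x/R),\qquad b=b_0(R/R_0)^{-s},\qquad\delta=R^{-s(2s-q)/p}.
$$
Then $W\le u$ at time $t_1$, and $W\le2^{1/m}b\le1/4$. With $S=(R^2+|x|^2)^{1/2}$ we have $W=bR^pS^{-p}(1+\delta(R/S)^q)^{1/m}$. Since $S$ increases and $\delta$ decreases in time,
$$
W_t/W\le(p-s+q\delta/m)\,R'/R .
$$
By \eqref{P01}, $L_sW^m\le0$ for $|x|\ge K\delta^{-1/(2s-q)}R$. For the remaining $x$,
$$
L_sW^m/W\le Cb^{m-1}R^{-2s}\delta^{-p/(2s-q)}\le C_5R^{-sm},
$$
with $C_5$ independent of $R_0\ge1$. Hence $W$ is a subsolution if $R$ solves
\begin{equation}\label{Rode}
(p-s+q\delta/m)\,R'/R=a-\omega(2^{1/m}b)-C_5R^{-sm}.
\end{equation}
Since $a-\omega(1/4)>0$, we can fix $R_0$ so that the right-hand side is bounded below by a positive constant. Then $R'/R$ lies between two positive constants. So $\delta R'/R$ and $R^{-sm}$ are integrable in time, and by \eqref{Dini} so is $\omega(2^{1/m}b)$. Integrating \eqref{Rode} gives $bR^p=b_0R_0^sR^{p-s}\ge ce^{at}$. Therefore $u\ge ce^{at}S^{-p}$ for $t\ge t_1$, and $A\ge c>0$. \finprf

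\section{Proofs of the main theorems}\label{sProofs}

\subsection{Position of the front}

\noindent{\sl Proof of Theorem \ref{T2}.} Propositions \ref{Ptail}, \ref{Psub} and \ref{Pinv} give $A^-=A^+=A>0$. So \eqref{main} follows from Proposition \ref{Pfront}.

Under \eqref{Dini} we have $\phi_t(z)=\Phi(e^{at}\Phi^{-1}(z))$ for $z\le1$, and $\Phi^{-1}(z)\sim z$ as $z\to0$. Moreover $Ae^{at}G(R_*(t)\xi)\to|\xi|^{-p}$ locally uniformly for $\xi\ne0$. Hence $\phi_t(AG(R_*\xi))\to\Phi(|\xi|^{-p})$ locally uniformly for $\xi\neq0$. The convergence is uniform in $\RN$, because $G$ is positive, continuous, and radially decreasing outside a ball. This proves \eqref{front}. \finprf

If $m\ge m_c$ and only $u_0\le CG$ is assumed, comparison with a compactly supported datum gives $A^->0$. Proposition \ref{Pfront} then yields the two-sided bound stated in the Remarks.

\medskip\noindent{\sl Proof of Theorem \ref{T1}.} Part 1 follows from Lemma \ref{Lup}. For part 2 we may assume $\sigma>0$. Choose $a'\in(p\sigma,a)$. The reaction $\tilde f(z)=\min\{f(z),a'z\}$ satisfies \eqref{Dini}. If $m\ge m_c$, let $\tilde u$ be the solution with reaction $\tilde f$ and a nontrivial compactly supported datum below $u_0$. If $m<m_c$, start $\tilde u$ from $u(\cdot,t_0)$ at a time $t_0$ so large that Proposition \ref{Pinv} applies to $\tilde u$. In both cases $\tilde u\le u$, and \eqref{front} for $\tilde u$ gives the result. \finprf

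\subsection{The threshold between extinction and invasion}

\noindent{\sl Proof of Theorem \ref{T3}.} As in Zlato\v s \cite{Z}, we trade the dilation of the datum for the strength of the reaction. With $\Lambda=\lambda^{2s}$, the function $w^\Lambda(x,t)=u^\lambda(\lambda x,\Lambda t)$ solves \eqref{KPP} with reaction $\Lambda f$ and datum $u_0$. It is nondecreasing in $\Lambda$. By \eqref{K1}, $w^\Lambda(\cdot,t)$ depends continuously on $\Lambda$ in $L^1$.

\smallskip\noindent I. {\sl Extinction occurs exactly on an interval $(0,\Lambda_-)$.} By \eqref{ext} and \eqref{lin}, $w^\Lambda$ vanishes in finite time as soon as
$$
C\|w^\Lambda(\cdot,t_0)\|_{L^1}^{2s/N}<\frac1{(1-m)\Lambda a}\qquad\text{for some }t_0\ge0 .
$$
This condition is clearly also necessary. It is open in $\Lambda$, and it holds for small $\Lambda$ with $t_0=0$.

\smallskip\noindent II. {\sl Invasion occurs exactly on an interval $(\Lambda_+,\infty)$.} By Section \ref{sV}, there are $t_0>0$ and $\ve\in(0,1/2]$ such that $w^\Lambda(\cdot,t_0)\ge\ve$ in $B_1$ for all $\Lambda$. So $u^\lambda\ge\ve$ in $B_\lambda$ at some time, and Proposition \ref{Pinv} gives invasion for large $\lambda$.

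To prove openness, suppose that $w^\Lambda$ invades. Let $r$ be the radius $r_{1/4}$ for the reaction $\Lambda f/2$. Let $d,r_0$ be given by Lemma \ref{LH} with $\ve=1$ and the upper bound $2\Lambda a$. Choose $t_0\ge1$ with $w^\Lambda(\cdot,t_0+d)\ge3/4$ in $B_{r+r_0}$. If $\Lambda'$ is close to $\Lambda$, the mean of $w^{\Lambda'}(\cdot,t_0+d)$ over $B_{r_0}(x)$ is at least $1/2$ for all $|x|\le r$. Lemma \ref{LH} gives $w^{\Lambda'}(\cdot,t_0)\ge1/4$ in $B_r$. So $w^{\Lambda'}$ invades.

\smallskip\noindent III. {\sl If $w^\Lambda$ does not vanish in finite time and $\Lambda'>\Lambda$, then $\|w^{\Lambda'}(\cdot,t)\|_\infty\not\to0$.} Suppose that the norm tends to $0$, and pick $a'\in(\Lambda a,\Lambda'a)$. After some time $t_0$ we have $\Lambda'f(w^{\Lambda'})\ge a'w^{\Lambda'}$. Let $V$ be the solution without reaction with datum $w^\Lambda(\cdot,t_0)$. By comparison,
$$
w^\Lambda(\cdot,t_0+t)\le e^{\Lambda at}V(\cdot,\tau_{\Lambda a}(t)),\qquad
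w^{\Lambda'}(\cdot,t_0+t)\ge e^{a't}V(\cdot,\tau_{a'}(t)).
$$
The first inequality gives $T_V\ge\tau_{\Lambda a}(\infty)>\tau_{a'}(\infty)$. The second then shows that $w^{\Lambda'}$ is unbounded, a contradiction.

\smallskip\noindent IV. {\sl If $\|w^\Lambda(\cdot,t)\|_\infty\not\to0$ and $\Lambda'>\Lambda$, then $w^{\Lambda'}$ invades.} After renaming $f$ we may assume $\Lambda'=1$. Write $w=w^\Lambda$ and $u=w^1$. Choose $0<\mu_0<\mu_1<1$ with $\Lambda_0:=\Lambda\mu_0^{m-1}<1$, and solve
$$
\mu'=(1-\Lambda_0)f(\mu),\quad\mu(0)=\mu_0,\qquad\vartheta'=\mu^{m-1},\quad\vartheta(0)=0 .
$$
Let $\bar t$ be the time at which $\mu=\mu_1$. For any $y$ and $t_0$, the function $W=\mu(t)w(x+y,t_0+\vartheta(t))$ is a subsolution for the reaction $f$. Indeed, by concavity,
$$
W_t+L_sW^m=\mu'w+\Lambda\mu^mf(w)\le(1-\Lambda_0)\,wf(\mu)+\Lambda_0\,\mu f(w)\le f(\mu w).
$$
Take $d,r_0$ from Lemma \ref{LH} for $w$, with $1+\ve=\mu_1/\mu_0$, and put $\bar d=d+\vartheta(\bar t)$. We claim that for all integers $n\ge0$,
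\begin{equation}\label{slide}
u(x,1+n\bar t)\ge\mu_1\,w(x+y,1+n\bar d)\qquad\text{for }|y|\le nr_0 .
\end{equation}
This is clear for $n=0$. If it holds for $n$, Lemma \ref{LH} gives
$$
u(x,1+n\bar t)\ge\mu_0\,w(x+y,1+n\bar d+d)\qquad\text{for }|y|\le(n+1)r_0 .
$$
Comparison with $W$ during the time $\bar t$ then gives \eqref{slide} for $n+1$.

By Lemma \ref{Lmon} and the hypothesis, $\|w(\cdot,1+n\bar d)\|_\infty$ does not tend to $0$. So \eqref{slide} shows that, along a sequence of times, $u$ exceeds a fixed positive constant on balls whose radii tend to infinity. By Proposition \ref{Pinv}, $u$ invades.

\smallskip
Clearly $\Lambda_-\le\Lambda_+$. Since $w^{\Lambda_-}$ does not vanish in finite time, Steps III and IV show that $w^\Lambda$ invades for every $\Lambda>\Lambda_-$. Hence $\Lambda_-=\Lambda_+$, and the theorem holds with $\lambda_*=\Lambda_-^{1/2s}$. \finprf

\section{Appendix}

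\subsection{Mild solutions and Kato's inequalities}

We rely on two known results. First, for every $m>0$ the operator $w\mapsto L_sw^m$ defines a maximal accretive operator in $L^1(\RN)$, whose resolvents are everywhere defined, order-preserving contractions that do not increase the $L^\infty$ norm \cite{CP,PQRV}. Consequently, for bounded integrable data and sources, the implicit Euler scheme stays bounded and converges in $L^1$, uniformly in time. Its limit is the mild solution, which solves the equation in distributions.

Second, given $g\in L^1_{\rm loc}$ and $w_0\in L^\infty$, the equation $w_t+L_sw^m=g$ has at most one bounded distributional solution with datum $w_0$ and $w-w_0\in L^1(\RN\times I)$ \cite[Theorem 3.1]{DEJ}.

Thus each $w\in\mathcal X$ is the mild solution for its own datum and source. Inequality \eqref{K1} is then the usual B\'enilan inequality for positive parts.

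For \eqref{K2}, subtract the Euler schemes for $w_1$ and $w_2$, with step $\tau$, and move the bounded operator $\nu r^{-2s}-J_r$ to the right-hand side. This gives
$$
z^j-z^{j-1}+\tau L_{s,r}Z^j=\tau g^j,
$$
with uniformly bounded $g^j$. In particular $L_{s,r}Z^j$ is a bounded function. So the elliptic Kato inequality $L_{s,r}Z^j_+\le{\bf1}_{\{Z^j>0\}}L_{s,r}Z^j$ holds, by convexity and mollification. Since $z^j$ and $Z^j$ have the same sign,
$$
z^j_+-z^{j-1}_++\tau L_{s,r}Z^j_+\le\tau\,{\bf1}_{\{z^j>0\}}\,g^j_+ .
$$
Along a sequence $\tau\to0$, the step functions built from $z^j$, $Z^j$ and $g^j$ converge boundedly and almost everywhere to $z$, $Z$ and $z_t+L_{s,r}Z$. Fatou's lemma gives \eqref{K2}.

\subsection{Proof of Lemma \ref{Las}}

Write $x=\rho e$ with $|e|=1$, and put $F_\rho(\xi)=\rho^qF(\rho\xi)$. Then $\rho^{q+2s}L_sF(x)=L_sF_\rho(e)$. We use the elementary bounds
\begin{equation}\label{elem}
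|L_sw(e)|\le C\|w\|_{C^2(B_{1/4}(e))}+C\int_{\RN}|w|\jap\xi^{-N-2s}d\xi
\end{equation}
and $h(y)\le h(Y)\max\{y/Y,Y/y\}^K$.

\smallskip\noindent(a) Let $P(\xi)=|\xi|^{-q}(h(Y)+h'(Y)\log|\xi|)$. Differentiating the identity for $L_s|\xi|^{-q}$ with respect to $q$ gives $L_sP(e)=\psi(q)h(Y)-\psi'(q)h'(Y)$.

For $\rho^{-1/2}\le|\xi|\le\rho$ we have
$$
\rho^q\jap{\rho\xi}^{-q}=|\xi|^{-q}(1+O(1/\rho)),\qquad\ell(\rho\xi)=Y+\log|\xi|+O(1/\rho)\in[Y/3,3Y].
$$
In this region Taylor's formula gives
$$
|F_\rho-P|\le Ch(Y)Y^{-2}|\xi|^{-q}(1+\log^2|\xi|).
$$
On $B_{1/4}(e)$ the first two derivatives of $F_\rho-P$ are also $O(h(Y)Y^{-2})$, by the bound on $h''$. For the remaining $\xi$,
$$
|F_\rho|+|P|\le Ch(Y)|\xi|^{-q}\big(Y+\big|\log|\xi|\big|\big)^{K+1}.
$$
Since $q<N$, these $\xi$ contribute $O(h(Y)\rho^{-c})$ to the integral in \eqref{elem}, for some $c>0$. Now apply \eqref{elem} to $w=F_\rho-P$.

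\smallskip\noindent(b) By \eqref{elem}, the part of $F$ outside $B_{\rho/2}$ contributes $O(h(Y)\rho^{-N-2s})$ to $L_sF(x)$. The part inside contributes
\begin{equation}\label{inner}
-c_{N,s}\,\rho^{-N-2s}\int_{B_{\rho/2}}F(y)\big(1+O(|y|/\rho)\big)\,dy .
\end{equation}
Since $h$ is nondecreasing, the error term in the integral is $O(h(Y))$. In polar coordinates $d\ell=r\jap r^{-2}dr$, and $r^{N-1}\jap r^{-N}-r\jap r^{-2}$ is integrable on $(0,\infty)$. Hence $\int_{B_{\rho/2}}F=|\mathbb S^{N-1}|\int_1^Yh+O(h(Y))$.

\smallskip\noindent(c) We use the same splitting. The outer part is $O(\rho^{-q-2s})$, and \eqref{inner} is $O(\rho^{-N-2s})$ because $F\in L^1$. \finprf

\section*{Comments and open problems}

\noindent$\bullet$ We do not estimate the speed of convergence in \eqref{main}. For $m=1$ an exponential rate is obtained in \cite{RT}, under stronger assumptions on the data.

\noindent$\bullet$ If $m\le m_c$ and \eqref{Dini} fails, Theorem \ref{T1} gives the exponential rate, but we do not determine the exact position of the front.

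\noindent$\bullet$ Theorem \ref{T3} does not describe the large time behaviour of the threshold solution $u^{\lambda_*}$.

\end{document}
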